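# Convergence to self-similarity for the shallow water equations with Chézy friction in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a finite volume of water spreading over a dry flat bed, governed by the shallow water equations with quadratic bottom drag. In any dimension, we prove that every dissipative weak solution with bounded depth approaches the Barenblatt solution of the diffusive wave equation at an algebraic rate. No smallness, symmetry or smoothness is required. The main step is a self-improvement of the energy inequality, which yields the Chézy law up to a negative power of time. A transport inequality then gives the convergence.

## Introduction

This paper is concerned with the shallow water system with Chézy friction
$$
\partial_t h+\nabla\cdot(hu)=0,\qquad \partial_t(hu)+\nabla\cdot(hu\otimes u)+\nabla h^2=-|u|u,\qquad t>0,\ x\in\mathbb R^d. \tag{1}
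$$
Here $h\ge0$ is the depth and $u$ is the velocity. Units are chosen so that the physical constants disappear and $\int h\,dx=1$. The case of interest in hydraulics is $d=2$. The flow may contain shocks and dry regions, and we ask what it looks like for large times.

Let us begin with the expected answer. If friction eventually dominates inertia, the momentum equation reduces to the Chézy law $|u|u=-\nabla h^2$. The depth then solves the diffusive wave equation
$$
\partial_th=\nabla\cdot\big(h\,|\nabla h^2|^{-1/2}\,\nabla h^2\big). \tag{2}
$$
This doubly nonlinear equation has an explicit self-similar solution $B$, of Barenblatt type, which attracts its other solutions (see [1, 9]). In the plane, $B$ has radius of order $t^{2/7}$ and height of order $t^{-4/7}$. The problem is to prove that $B$ also attracts the solutions to (1).

Drag-dominated similarity regimes are described by formal asymptotics in [11, 12], and limit equations such as (2) are derived by Chapman–Enskog expansions in [3]. The closest rigorous result that we know for quadratic friction is due to H. Egger and J. Giesselmann [10]. It gives the high friction limit for gas pipes, in one dimension and on bounded time intervals, for regular subsonic flows away from vacuum.

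More is known for the linear friction $-hu$, which leads to the porous medium equation. Following T.-P. Liu [17], convergence of bounded entropy solutions to the Barenblatt profile was proved in one dimension by F. Huang, P. Marcati and R. Pan [13], with $L^1$ rates in [14, 18]. In higher dimension, let us mention [22] for smooth radial perturbations of the profile, [15] for relaxation to smooth limits without vacuum, and [5] for convergence to equilibrium in Wasserstein distance.

These arguments do not extend to (1). The one-dimensional proofs use a primitive of $h-B$. The relative energy method produces the dissipation $(|u|u-\frac hB|U|U)\cdot(u-U)$, where $U$ is the velocity of $B$; this has no sign and is singular at the front. Finally, the entropy which drives (2) to self-similarity is built on $\int h^3$, whereas a weak solution to (1) is only known to dissipate the energy, built on $\int h^2$.

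Our aim is to prove the convergence, with an algebraic rate, for large weak solutions in any dimension. To our knowledge no such result was known for $d\ge2$, even without a rate.

The proof uses the energy inequality only to obtain the Chézy law. As in De Giorgi's formulation of gradient flows (see [2]), the defect in this law is controlled by the error in the chain rule for $\int h^2$. After mollification this error is a commutator of the type considered in [6], and it is scale invariant, so a direct estimate gives no rate. We show that the commutator at scale $\delta$ sees mainly the dissipation located at that scale, while the energy inequality bounds the dissipation at all smaller scales. A hole-filling argument, in the spirit of [21], then gains a power of $\delta$. The second entropy can afterwards be differentiated along the mollified flow.

Section 1 contains the definitions and the main theorem, and Section 2 the a priori estimates. In Section 3 we deduce the theorem from the quantitative Chézy law, which is proved in Section 4.

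## 1 Framework

We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^d)$, $m=hu$ and $D_zh=h(\cdot+z)-h$. Unless otherwise stated, $\iint$ denotes integration in $x$ and $t$.

**Definition 1.1.** A pair $(h,u)$ is a *dissipative weak solution with bounded depth* if, for some constants $\bar h$ and $E_0$:

1. $(h(t))_{t\ge0}$ is a narrowly continuous curve of probability densities, with $h\le\bar h$ and $\int|x|h(0)<\infty$;
2. $u\in L^3((0,\infty)\times\mathbb R^d)$, and (1) holds in the sense of distributions;
3. the energy $E(t)=\int(\frac12h|u|^2+h^2)\,dx$ is at most $E_0$ for almost every $t$, and $E'+\|u\|_3^3\le0$ in $\mathcal D'(0,\infty)$.

We identify $E$ with its non-increasing right-continuous version. Then
$$
E(t)+\int_s^t\|u\|_3^3\le E(s)\quad(0<s<t),\qquad \|h(t)\|_2^2\le E(t)\quad(t>0),
$$
the second bound by weak lower semicontinuity.

Let
$$
\beta=\frac2{2d+3},\qquad R(t)=(t/\beta)^\beta,\qquad \mathcal B(y)=\Big(\frac{r_0^3-|y|^3}3\Big)_+^{1/2},
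$$
where $r_0$ is such that $\int\mathcal B=1$. Note that $R'=R^{-d-1/2}$. The Barenblatt solution is
$$
B(t,x)=R^{-d}\mathcal B(x/R),\qquad U(t,x)=\frac{\beta x}{t}\,\mathbf 1_{\{B>0\}}.
$$
It satisfies $\partial_tB+\nabla\cdot(BU)=0$, $\ |U|U=-\nabla B^2$ and $\frac d{dt}\|B\|_2^2=-\|U\|_3^3$.

**Theorem 1.2.** *For every $d\ge1$ there exists $\kappa=\kappa(d)>0$ with the following property. Every dissipative weak solution with bounded depth satisfies, for all $t\ge1$,*
$$
\|h(t)-B(t)\|_1+t^{d\beta/2}\|h(t)-B(t)\|_2+t^{d\beta}\big|E(t)-\|B(t)\|_2^2\big|\le Ct^{-\kappa} \tag{3}
$$
*and*
$$
t^{d\beta}\int_t^{2t}\|u-U\|_3^3\le Ct^{-\kappa}. \tag{4}
$$
*The constant $C$ depends only on $d$, $\bar h$, $E_0$ and $\int|x|h(0)$.*

The powers of $t$ on the left-hand sides are the natural ones: for instance $t^{d\beta}\|B(t)\|_2^2$ and $t^{d\beta}\int_t^{2t}\|U\|_3^3$ are positive constants.

**Remark 1.3.** The theorem is an a priori statement. We do not construct solutions, and we know of no general global existence theorem in this class for $d\ge2$. No local entropy inequality is assumed.

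Our exponent $\kappa$ is small and we do not claim that it is optimal. Comparing a solution with a translate of it shows that one cannot do better than $\kappa=\beta$. The proof does not cover the Manning friction $h^{-1/3}|u|u$.

Below, $C$ has the dependence stated in the theorem, and $\kappa>0$ depends only on $d$. Both may change from line to line.

For $T\ge1$ the *rescaled solution* is $\big(T^{d\beta}h(Tt,T^\beta x),\,T^{1-\beta}u(Tt,T^\beta x)\big)$. We denote it again by $(h,u)$ once $T$ has been specified. Letting
$$
\varepsilon=T^{-\beta},\qquad \nu=\varepsilon^{d+1},
$$
it has unit mass and satisfies
$$
\partial_th+\nabla\cdot m=0,\qquad \nu\big(\partial_tm+\nabla\cdot(hu\otimes u)\big)+\nabla h^2=-|u|u,\qquad \nu h\le\bar h\,\varepsilon. \tag{5}
$$
Its energy $E_T(t)=\int(\frac\nu2h|u|^2+h^2)\,dx=T^{d\beta}E(Tt)$ satisfies $E_T'+\|u\|_3^3\le0$. The pair $(B,U)$ is invariant under this scaling.

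We fix a smooth even probability density $k$ supported in $\{|z|\le1/2\}$. We let $K=k*k$, $k_\delta=\delta^{-d}k(\cdot/\delta)$ and $K_\delta=\delta^{-d}K(\cdot/\delta)$.

## 2 A priori estimates

Let $G_\delta$ be the kernel of $(1-\delta^2\Delta)^{-1}$, which is a positive even probability density. The following pressure estimate uses a test function of the kind introduced by P.-L. Lions [16].

**Lemma 2.1.** *Let $T\ge1$, $0<\delta\le1$ and $0\le\chi\in C^1_c(0,\infty)$. The rescaled solution satisfies*
$$
\iint\chi^3h^2(h-G_\delta*h)\le C(\delta+\varepsilon)\int\Big(\chi^3\|u\|_3^2\|h\|_3+\chi^2|\chi'|\,\|u\|_3\|h\|_3^2\Big)dt .
$$

**Proof.** Let $\xi=\delta^2\nabla G_\delta*h$, so that $\nabla\cdot\xi=G_\delta*h-h$. Then
$$
\|\xi\|_3\le C\delta\|h\|_3,\qquad\|\nabla\xi\|_3\le C\|h\|_3,\qquad\|\partial_t\xi\|_2\le\|m\|_2 .
$$
These follow respectively from Young's convolution inequality, the Mikhlin multiplier theorem, and Plancherel's identity together with $\partial_th=-\nabla\cdot m$.

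The fields $h^2$, $hu\otimes u$ and $|u|u$ are in $L^{3/2}$, and $m$ is in $L^2$, locally in time. So by density we may test the momentum equation with $\chi^3\xi$, which gives
$$
\iint\chi^3h^2(h-G_\delta*h)=\iint\nu\, m\cdot\partial_t(\chi^3\xi)+\chi^3\big(\nu\, hu\otimes u:\nabla\xi-|u|u\cdot\xi\big).
$$
We conclude by Hölder's inequality, using $\nu\le1$, $\ \nu h\le\bar h\varepsilon$ and $\nu\|m\|_2^2\le\bar h\varepsilon\|h\|_3\|u\|_3^2$. ∎

**Proposition 2.2.** *Let $J\subset(0,\infty)$ be a compact interval. For all $T\ge1$, $|z|\le1$ and $\varepsilon\le\delta\le1$, the rescaled solution satisfies*
$$
\sup_J\Big(E_T+\int|x|h\Big)+\int_J\big(\|u\|_3^3+\|h\|_3^3\big)dt\le C_J, \tag{6}
$$
$$
\int_J\|D_zh\|_3^3\,dt\le C_J(|z|+\varepsilon), \tag{7}
$$
$$
\int_J\big|E_T-\|k_\delta*h\|_2^2\big|\,dt\le C_J\,\delta^{1/2}. \tag{8}
$$

**Proof.** **1.** Split $G_1$ into a bounded integrable function and a function of $L^1$ norm at most $1/2$. This shows that $\|G_1*h\|_3\le\frac12\|h\|_3+C$. Lemma 2.1 with $\delta=1$ and Young's inequality then give
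$$
\int\chi^3\|h\|_3^3\,dt\le C_\chi\Big(1+\int_{\operatorname{supp}\chi}\|u\|_3^3\,dt\Big). \tag{9}
$$
Choose $\chi$ supported in $[1,4]$ and equal to $1$ on $[2,3]$. Let $Y(T)=E_T(1)=T^{d\beta}E(T)$, so that $\int_1^4\|u\|_3^3\le Y(T)$. Since $E_T\le\|h\|_3^{3/2}+\nu\|h\|_3\|u\|_3^2$ almost everywhere,
$$
4^{-d\beta}Y(4T)=E_T(4)\le\int_2^3E_T\,dt\le C(1+Y(T))^{1/2}+C\nu(1+Y(T)).
$$
Hence $Y(4T)\le\frac12Y(T)+C$ for large $T$. As $E$ is non-increasing and bounded, it follows that $E(t)\le Ct^{-d\beta}$ for all $t>0$. With (9), this proves (6) except for the moment.

In the original variables,
$$
\frac d{dt}\int|x|h\le\|h\|_{3/2}\|u\|_3\le E^{1/3}\|u\|_3 .
$$
So the moment increases by at most $T^{2/3}E(T)^{2/3}\le CT^\beta$ on $[T,2T]$, and by at most $E_0^{2/3}$ on $[0,1]$. It is therefore bounded by $C(1+t)^\beta$, and (6) follows.

**2.** By symmetry of $G_\delta$,
$$
\int h^2(h-G_\delta*h)\,dx=\frac12\iint G_\delta(z')\,D_{z'}(h^2)\,D_{z'}h\,dx\,dz'\ge c\,\delta^{-d}\int_{|z'|\le2\delta}\|D_{z'}h\|_3^3\,dz'.
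$$
Take $\delta=|z|$ and average the inequality $\|D_zh\|_3\le\|D_{z'}h\|_3+\|D_{z-z'}h\|_3$ over $|z'|\le\delta$. Then (7) follows from Lemma 2.1 and (6).

**3.** The kinetic part of $E_T$ has integral at most $C_J\nu$ on $J$. Moreover
$$
\|h\|_2^2-\|k_\delta*h\|_2^2=\frac12\int K_\delta(z)\|D_zh\|_2^2\,dz,\qquad\|D_zh\|_2^2\le\sqrt2\,\|D_zh\|_3^{3/2}.
$$
So (8) follows from (7). ∎

## 3 Convergence to the Barenblatt profile

Given $\delta>0$, let
$$
f=k_\delta*h,\qquad v=k_\delta*u,\qquad e=k_\delta*m-fv, \tag{10}
$$
so that $\partial_tf+\nabla\cdot(fv+e)=0$. By Young's inequality the quantity
$$
\Phi=\tfrac13|v|^3+\tfrac23|\nabla f^2|^{3/2}+v\cdot\nabla f^2
$$
is non-negative, and it vanishes exactly when $|v|v=-\nabla f^2$. Our main estimate says that it is small.

**Proposition 3.1 (Chézy law).** *There exist $\eta,\alpha\in(0,1)$, depending only on $d$, such that for all $T\ge1$ and $\varepsilon^\eta\le\delta\le1$ the rescaled solution satisfies*
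$$
\int_1^2\!\!\int\big(\Phi+|e|\,|\nabla f|+|e|\big)\,dx\,dt\le C\delta^\alpha .
$$

The proof is postponed to Section 4. We shall combine this estimate with a known sharp Gagliardo–Nirenberg inequality, whose transport proof we recall from [7, 8]. Let
$$
H_*=\frac13\int\big(\mathcal B^3+|y|^3\mathcal B\big)\,dy .
$$

**Lemma 3.2.** *If $g\in W^{1,1}\cap W^{1,\infty}(\mathbb R^d)$ is non-negative and $\int g\le1$, then*
$$
\frac{2d+1}3\int g^3\le H_*+\frac23\int g\,|\nabla g^2|^{3/2}.
$$

**Proof.** We may assume that $M=\int g>0$. By Brenier's theorem [4] there is a convex function $\psi$, with $|\nabla\psi|\le r_0$, whose gradient pushes $g$ forward to $M\mathcal B$. By [19], the equation $g=M\mathcal B(\nabla\psi)\det\nabla^2\psi$ holds $g$-almost everywhere, with the Alexandrov Hessian. Since
$$
(\det\nabla^2\psi)^{-2}\ge1-2\log\det\nabla^2\psi\ge1+2d-2\Delta\psi,
$$
we obtain
$$
\int(M\mathcal B)^3=\int g^3(\det\nabla^2\psi)^{-2}\ge(2d+1)\int g^3-2\int g^3\Delta\psi .
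$$
The distributional Laplacian of $\psi$ dominates its Alexandrov Laplacian, so
$$
\frac23\int g^3\Delta\psi\le-\int g\,\nabla g^2\cdot\nabla\psi\le\frac23\int g|\nabla g^2|^{3/2}+\frac M3\int|y|^3\mathcal B .
$$
The result follows since $M\le1$. ∎

**Proposition 3.3.** *Let $S$ be large and $\lambda=S^{\beta(1-\eta)}$. In the original variables,*
$$
\big\|R(t)^d\,(k_\lambda*h)(t,R(t)\,\cdot)-\mathcal B\big\|_2\le CS^{-\kappa},\qquad S/2\le t\le S .
$$

**Proof.** **1.** Define $f,v,e$ by (10) from the original solution, with radius $\lambda$. In the variables $s=\log R(t)$ and $y=x/R(t)$, let
$$
\rho=R^df,\qquad w=v/R',\qquad j=R^de/R'.
$$
Then
$$
\partial_s\rho+\nabla\cdot\big(\rho(w-y)+j\big)=0,\qquad \Psi:=\tfrac13|w|^3+\tfrac23|\nabla\rho^2|^{3/2}+w\cdot\nabla\rho^2=\Phi/(R')^3 .
$$

Let $t_0=S^{1-\eta/2}$. For $t_0\le T\le S$, the rescaled radius $\delta=\lambda T^{-\beta}$ satisfies $T^{-\beta\eta}\le\delta\le S^{-\beta\eta/2}$. On the block $T\le t\le2T$, the present variables differ from the rescaled ones by factors which are bounded above and below. Hence Propositions 2.2 and 3.1 give, on each such block,
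$$
\iint\big(\Psi+|j||\nabla\rho|+|j|\big)\,dy\,ds\le CS^{-\alpha\beta\eta/2},\qquad\int\|w\|_3^3\,ds+\sup_s\int(\rho^2+|y|\rho)\,dy\le C. \tag{11}
$$

**2.** We use a truncated entropy. Let $A=S^{\alpha\beta\eta/4}$, which exceeds $1+\max\mathcal B$ for large $S$. Define $\Theta$ by
$$
\Theta''(r)=2\min(r,A),\qquad\Theta(0)=\Theta'(0)=0 .
$$
Let $W(y)=|y|^3/3$ for $|y|\le r_0$, and $W(y)=r_0^2|y|-\frac23r_0^3$ otherwise. Set
$$
H(s)=\int\big(\Theta(\rho)+W\rho\big)\,dy,\qquad g=\min(\rho,A),\qquad\phi=(\rho^2-A^2)_+ .
$$
We have
$$
\Theta(\rho)\le\tfrac13g^3+A\phi,\qquad\rho\,\Theta'(\rho)-\Theta(\rho)=\tfrac23g^3+A\phi .
$$

The function $f$ is smooth in $x$, and absolutely continuous in time with values in $L^1\cap L^2$. We may therefore differentiate:
$$
\frac d{ds}\int\Theta(\rho)=\int g\Big(\Psi-\tfrac13|w|^3-\tfrac23|\nabla\rho^2|^{3/2}\Big)+2\int g\,j\cdot\nabla\rho+d\int\Big(\tfrac23g^3+A\phi\Big).
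$$
Moreover $y\cdot\nabla W=W+\frac23|\nabla W|^{3/2}$ and $|\nabla W|\le r_0^2$. Hence $(w-y)\cdot\nabla W$ is bounded above both by $\frac13|w|^3-W$ and by $r_0^2|w|-W$. Writing $\rho=g+(\rho-A)_+$, we deduce
$$
\frac d{ds}\int W\rho\le\frac13\int g|w|^3-\int W\rho+r_0^2\int\big((\rho-A)_+|w|+|j|\big).
$$

We add these two relations and apply Lemma 3.2 to $g$. Since $g|\nabla\rho^2|^{3/2}=g|\nabla g^2|^{3/2}+A|\nabla\phi|^{3/2}$, we obtain
$$
\begin{aligned}
H'+H-H_*\le{}& A\int\Big((d+1)\phi-\tfrac23|\nabla\phi|^{3/2}\Big)+r_0^2\int(\rho-A)_+|w|\\
&+CA\int\big(\Psi+|j||\nabla\rho|+|j|\big).
\end{aligned} \tag{12}
$$

The set $\{\rho>A\}$ has measure at most $1/A$. So the $L^1$ Sobolev inequality and Hölder's inequality give $\|\phi\|_1\le CA^{-1/d-1/3}\|\nabla\phi\|_{3/2}$. By Young's inequality, the first term on the right of (12) is at most $CA^{-3/d}$. The second is at most $CA^{-1/3}\|\rho\|_2^{4/3}\|w\|_3$.

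By (11) and the choice of $A$, the right-hand side of (12) is thus bounded by a non-negative function whose integral on each block is at most $CS^{-\kappa}$. Also $H\le CA$ at time $t_0$. Each block has length $\beta\log2$ in the variable $s$, so Gronwall's lemma gives
$$
H-H_*\le CA\,(t_0/t)^\beta+CS^{-\kappa}\le CS^{-\kappa},\qquad S/2\le t\le S .
$$

**3.** We have $H_*=\int(\Theta(\mathcal B)+W\mathcal B)$. Moreover $\Theta'(\mathcal B)+W\ge r_0^3/3$, with equality on the support of $\mathcal B$. Since $\rho$ and $\mathcal B$ have the same mass,
$$
H-H_*\ge\int\Big(\Theta(\rho)-\Theta(\mathcal B)-\Theta'(\mathcal B)(\rho-\mathcal B)\Big)\ge c\int\min\big(|\rho-\mathcal B|^2,|\rho-\mathcal B|^3\big).
$$
On $\{|\rho-\mathcal B|\le1\}$ we interpolate between $L^3$ and $L^1$, using $\|\rho-\mathcal B\|_1\le2$. This yields
$$
\|\rho-\mathcal B\|_2^2\le C(H-H_*)+C(H-H_*)^{1/2},
$$
and the proposition follows. ∎

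**Proof of Theorem 1.2.** It is enough to consider large times.

**1.** Rescale with $T=S$, and let $\delta=\varepsilon^\eta$ and $f=k_\delta*h$. Proposition 3.3 says that $\|f(t)-B(t)\|_2\le CT^{-\kappa}$ for $\frac12\le t\le1$. By monotonicity of $E_T$ and (8),
$$
E_T(1)\le\delta^{-1/4}\int_{1-\delta^{1/4}}^1E_T\,dt\le\|B(1)\|_2^2+CT^{-\kappa}.
$$
Since $B(1)$ is $\frac12$-Hölder continuous,
$$
\int h(1)B(1)\ge\int f(1)B(1)-C\delta^{1/2}\ge\|B(1)\|_2^2-CT^{-\kappa}.
$$
As $\|h(1)\|_2^2\le E_T(1)$, these two bounds show that $\|h(1)-B(1)\|_2^2$ and $|E_T(1)-\|B(1)\|_2^2|$ are at most $CT^{-\kappa}$. Finally, at time $1$,
$$
\|h-B\|_1=2\int(B-h)_+\le C\|h-B\|_2 .
$$
Scaling back gives (3).

**2.** Consider the rescaled solution on $[1,2]$. By (3), both $\|h-B\|_2$ and $|E_T-\|B\|_2^2|$ are at most $\gamma=CT^{-\kappa}$ there. The energy inequality gives
$$
\iint|u|^3\le\iint|U|^3+2\gamma .
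$$
Now let $\delta=\gamma^{6/7}$ and test the equation $\partial_t(h-B)+\nabla\cdot(hu-BU)=0$ with $k_\delta*B$. Writing $hu-BU=B(u-U)+(h-B)u$, we find
$$
\Big|\iint B\,(u-U)\cdot\nabla k_\delta*B\Big|\le C\gamma/\delta .
$$
At distance $r$ from the boundary of the support of $B$, we have $|\nabla B|\le Cr^{-1/2}$ and $|\nabla^2B|\le Cr^{-3/2}$. Hence $\|\nabla k_\delta*B-\nabla B\|_{3/2}\le C\delta^{1/6}$. Since $|U|U=-2B\nabla B$, it follows that
$$
\Big|\iint|U|U\cdot(u-U)\Big|\le C\gamma^{1/7}.
$$
Integrating the convexity inequality $c|u-U|^3\le|u|^3-|U|^3-3|U|U\cdot(u-U)$ gives (4). ∎

## 4 The Chézy law

### 4.1 A commutator inequality

Let $q\ge0$ be a $C^1$ function on $\mathbb R^d$, with $q$ and $\nabla q$ in $L^{3/2}$. Define
$$
a=\sqrt q,\qquad \ell=\frac q{|\nabla q|},\qquad\omega(r)=\min(r^{1/2},r^{-1}),
$$
where $\ell=\infty$ at points where $\nabla q=0$, and $\omega(\infty)=0$. Thus $\ell$ is the length over which $q$ changes by a factor of order one. The quantity
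$$
N_\delta(q)=\int|\nabla q|^{3/2}\,\omega(\ell/\delta)\,dx
$$
measures the part of $\int|\nabla q|^{3/2}$ which is located at scales $\ell$ close to $\delta$.

**Lemma 4.1.** *There is a constant $C_0$, depending only on $d$ and $k$, such that for all $\delta>0$ and $|z|\le\delta$,*
$$
\int|D_za|^{5/2}\max\big(a,a(\cdot+z)\big)^{1/2}\,dx\le C_0\,\delta^{3/2}N_\delta(q), \tag{13}
$$
$$
\int|2a\,\nabla K_\delta*a|^{3/2}\,dx\le\int_{\{\ell>\delta\}}|\nabla q|^{3/2}\,dx+C_0\,N_\delta(q). \tag{14}
$$

Inequality (13) is a scale-by-scale version of the known fractional regularity of roots of Sobolev functions (see [20]). In (14) it is essential that the first integral on the right has coefficient $1$ and omits the small scales.

**Proof.** By scaling we may take $\delta=1$.

**1.** Fix $x$ and $z$ such that $P=\max(q(x),q(x+z))>0$, and let $b=|D_zq(x)|/P\le1$. Since $|D_za(x)|\le b\sqrt P$, the integrand in (13) is at most $b^{5/2}P^{3/2}$. Let
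$$
I=\{s\in[0,1]:\ P/2\le q(x+sz)\le P\},\qquad r(s)=1/\ell(x+sz).
$$
The truncation of $q$ to $[P/2,P]$ changes by at least $bP/2$ along the segment from $x$ to $x+z$. Hence $\int_Ir\,ds\ge b/2$. The part of $I$ where $r\ge b/4$ contributes at least $b/4$ to this integral, so
$$
\int_I\min(r,r^{5/2})\,ds\ge(b/4)^{5/2}.
$$
On $I$ we have
$$
|\nabla q|^{3/2}\omega(\ell)=q^{3/2}\min(r,r^{5/2})\ge(P/2)^{3/2}\min(r,r^{5/2}).
$$
Therefore
$$
b^{5/2}P^{3/2}\le C\int_0^1\big(|\nabla q|^{3/2}\omega(\ell)\big)(x+sz)\,ds,
$$
and integrating in $x$ gives (13).

**2.** Fix $x$ with $q(x)>0$; the other points do not contribute to the left-hand side of (14). Let $q_x$ be the truncation of $q$ to $[q(x)/4,4q(x)]$, and let
$$
Z(x)=\int K(x-y)\nabla q_x(y)\,dy=\int\nabla K(x-y)\big(q_x(y)-q(x)\big)\,dy .
$$
Write $X(y)=a(y)-a(x)$, and let $\langle\cdot\rangle$ denote the average over $|y-x|\le1$. Then
$$
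|q_x(y)-q(x)|\le3a(x)\min\big(|X(y)|,a(x)\big),\qquad\big|2a(x)X(y)-(q_x(y)-q(x))\big|\le CX(y)^2 .
$$
In the second inequality, the left-hand side equals $X(y)^2$ if $q_x(y)=q(y)$. Otherwise $a(x)\le2|X(y)|$, and each of its two terms is bounded by $CX(y)^2$. It follows that, at the point $x$,
$$
|Z|\le Cq,\qquad|Z|\le Ca\,\langle|X|\rangle,\qquad|2a\nabla K*a-Z|\le C\langle X^2\rangle .
$$
By Jensen's inequality we deduce
$$
|2a\nabla K*a|^{3/2}\le|Z|^{3/2}+Ca^{1/2}\langle|X|^{5/2}\rangle+C\langle|X|^3\rangle .
$$
By (13), the last two terms have integral at most $CN_1(q)$.

**3.** It remains to bound $\int|Z|^{3/2}$. Almost everywhere, $\nabla q_x=\nabla q\,\mathbf 1_{\{q(x)/4<q<4q(x)\}}$. Split $Z=Z_1+Z_2$ according to whether $\ell(y)>1$ or $\ell(y)\le1$. Jensen's inequality gives
$$
\int|Z_1|^{3/2}\le\int_{\{\ell>1\}}|\nabla q|^{3/2}.
$$
Moreover $|Z_1|\le4q$ and $|Z|\le Cq$. Since $q(x)\le4q(y)$ in the integral defining $Z_2$,
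$$
|Z|^{3/2}-|Z_1|^{3/2}\le Cq^{1/2}|Z_2|\le C\,K*\big(q^{1/2}|\nabla q|\,\mathbf 1_{\{\ell\le1\}}\big).
$$
On $\{\ell\le1\}$ we have $q^{1/2}|\nabla q|=|\nabla q|^{3/2}\omega(\ell)$. So the right-hand side has integral at most $CN_1(q)$, which proves (14). ∎

### 4.2 Proof of Proposition 3.1

We work with the rescaled solution. Fix a smooth function $\zeta(t)$ with values in $[0,1]$, supported in $J=[\frac12,3]$ and equal to $1$ on $[1,2]$. We write $\|\cdot\|_{p,J}$ for the norm of $L^p(J\times\mathbb R^d)$. The bounds (6)–(8) will be used on $[\frac14,4]$.

**1.** *A smooth substitute for the depth.* Let
$$
\sigma=\varepsilon^{2/(d+6)},\qquad\tau=\varepsilon/\sigma=\sigma^{2+d/2}.
$$
A bar denotes convolution with $k_\sigma$ in space, and with a standard mollifier supported in $[-\tau/4,\tau/4]$ in time. Set $q=\overline{h^2}$ and $a=\sqrt q$.

By (7), space increments of $h$ of length at most $\sigma$ have norm $\|\cdot\|_{3,J}$ at most $C\sigma^{1/3}$. The same holds for time increments of length at most $\tau/4$. Indeed, replacing $h$ by $k_\sigma*h$ costs $C\sigma^{1/3}$, and
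$$
\|\partial_tk_\sigma*h\|_3\le\|\nabla k_\sigma\|_2\|m\|_{6/5}\le C\sigma^{-1-d/2}\|h\|_2\|u\|_3 .
$$
Now $|a-h|(t,x)$ is at most the quadratic mean of the increments of $h$ at $(t,x)$, taken with respect to the mollifier. Hence
$$
\|a-h\|_{3,J}\le C\sigma^{1/3}. \tag{15}
$$

Mollifying the momentum equation in (5) gives
$$
-\nabla q=\overline{|u|u}+\nu\,\partial_t\overline m+\nabla\cdot\overline{\nu\, hu\otimes u}.
$$
The last two terms have norm $\|\cdot\|_{3/2,J}$ at most $C(\nu/\tau+\varepsilon/\sigma)\le C\sigma$. For the first we use Jensen's inequality and $|\bar\zeta-\zeta|\le C\tau$. We obtain
$$
\iint\zeta|\nabla q|^{3/2}\le\iint\zeta|u|^3+C\sigma . \tag{16}
$$

We now fix
$$
\eta=\frac1{3(d+6)},\qquad\delta_0=\varepsilon^\eta=\sigma^{1/6}.
$$
From here on $\delta\in[\delta_0,1]$. In particular $\varepsilon\le\sigma\le\delta$, and $\|a-h\|_{3,J}\le C\delta^2$ by (15).

**2.** *The energy inequality.* By the energy inequality and (8),
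$$
\iint\zeta|u|^3\le\int\zeta'E_T\,dt\le-\int\zeta\,\frac d{dt}\|f\|_2^2\,dt+C\delta^{1/2}. \tag{17}
$$
The continuity equation gives two expressions for this derivative:
$$
\frac d{dt}\|f\|_2^2=2\int hu\cdot\nabla K_\delta*h=\int\big(v\cdot\nabla f^2+2e\cdot\nabla f\big). \tag{18}
$$
We insert the first one in (17) and replace both occurrences of $h$ by $a$. The error is at most $C\delta^{-1}\|a-h\|_{3,J}\le C\delta$. Young's inequality then gives
$$
\iint\zeta|u|^3\le\iint\zeta\,|2a\nabla K_\delta*a|^{3/2}+C\delta^{1/2}.
$$
Let $\mu$ be the measure $\zeta|\nabla q|^{3/2}\,dx\,dt$, whose total mass is at most $C$ by (16). Combining the last inequality with (16), and with (14) at each time, we obtain
$$
\mu(\ell\le\delta)\le C_0\int\omega(\ell/\delta)\,d\mu+C\delta^{1/2},\qquad\delta_0\le\delta\le1 . \tag{19}
$$

**3.** *Hole-filling.* Let
$$
\theta=\min\Big(\frac14,\frac1{8C_0}\Big),\qquad L=\min\big(\max(\ell,\delta_0),1\big).
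$$
For $\delta\in[\delta_0,1]$ we have $\omega(\ell/\delta)\le\omega(L/\delta)$. Moreover
$$
\int_{\delta_0}^1\mathbf 1_{\{\ell\le\delta\}}\frac{d\delta}{\delta^{1+\theta}}=\frac{L^{-\theta}-1}\theta,\qquad
\int_0^\infty\omega(L/\delta)\frac{d\delta}{\delta^{1+\theta}}=\Big(\frac1{\frac12+\theta}+\frac1{1-\theta}\Big)L^{-\theta}\le4L^{-\theta}.
$$
Multiply (19) by $\theta\delta^{-1-\theta}$ and integrate over $[\delta_0,1]$. This gives
$$
\int L^{-\theta}d\mu\le4\theta C_0\int L^{-\theta}d\mu+C .
$$
The integral is finite since $L\ge\delta_0$, and $4\theta C_0\le\frac12$. Hence $\int L^{-\theta}d\mu\le C$. As $\omega(r)\le r^{-\theta}$ for all $r>0$, we conclude that
$$
\int\zeta\,N_\delta(q(t))\,dt\le C\delta^\theta,\qquad\delta_0\le\delta\le1 .
$$
Together with (13) and (15), this improves (7) to
$$
\iint\zeta\,|D_zh|^3\le C\delta^{3/2+\theta},\qquad|z|\le\delta . \tag{20}
$$

**4.** *Conclusion.* Let
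$$
\alpha=\frac{2\theta}3\le\frac16,\qquad\Omega=\Big(\delta^{-d}\int_{|z|\le\delta}|D_zh|^3dz\Big)^{1/3}.
$$
By (20), $\iint\zeta\,(\Omega^2/\delta)^{3/2}\le C\delta^\theta$. We use the identities
$$
e(x)=\int k_\delta(x-y)\big(h(y)-f(x)\big)u(y)\,dy,
$$
$$
\nabla k_\delta*h^2(x)-2h(x)\nabla f(x)=\int\nabla k_\delta(x-y)\big(h(y)-h(x)\big)^2dy .
$$
They give the pointwise bounds
$$
|f-h|+\delta|\nabla f|\le C\Omega,\qquad|e|\le C\Omega\,(k_\delta*|u|^3)^{1/3},\qquad|\nabla f^2-\nabla k_\delta*h^2|\le C\Omega^2/\delta .
$$
By the first two and Hölder's inequality,
$$
\iint\zeta\,|e|\,|\nabla f|\le C\delta^\alpha . \tag{21}
$$
We combine the third with the bound $\|\nabla k_\delta*(h^2-q)\|_{3/2,J}\le C\delta$, Jensen's inequality and (16). This gives
$$
\iint\zeta\,|\nabla f^2|^{3/2}\le\iint\zeta|u|^3+C\delta^\alpha .
$$
Also $\iint\zeta|v|^3\le\iint\zeta|u|^3$. Next, (17), the second expression in (18), and (21) give
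$$
\iint\zeta\, v\cdot\nabla f^2\le-\iint\zeta|u|^3+C\delta^\alpha .
$$
Adding the last three inequalities with weights $\frac23$, $\frac13$ and $1$, we obtain $\iint\zeta\,\Phi\le C\delta^\alpha$.

Finally, writing $f(x)=\int k_\delta(x-y')h(y')\,dy'$ in the formula for $e$, we find
$$
\|e\|_1\le\|u\|_3\int K_\delta(z)\|D_zh\|_{3/2}\,dz,\qquad\|D_zh\|_{3/2}\le\sqrt2\,\|D_zh\|_3^{1/2}.
$$
By (6) and (7), $\int_J\|e\|_1\,dt\le C\delta^{1/6}\le C\delta^\alpha$. Since $\Phi\ge0$ and $\zeta=1$ on $[1,2]$, this completes the proof of Proposition 3.1. ∎

## References

[1] M. Agueh. Asymptotic behavior for doubly degenerate parabolic equations. *C. R. Math. Acad. Sci. Paris* 337 (2003), 331–336.

[2] L. Ambrosio, N. Gigli and G. Savaré. *Gradient flows in metric spaces and in the space of probability measures.* Second edition, Birkhäuser, 2008.

[3] C. Berthon, P. G. LeFloch and R. Turpault. Late-time/stiff-relaxation asymptotic-preserving approximations of hyperbolic equations. *Math. Comp.* 82 (2013), 831–860.

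[4] Y. Brenier. Polar factorization and monotone rearrangement of vector-valued functions. *Comm. Pure Appl. Math.* 44 (1991), 375–417.

[5] J. A. Carrillo, Y.-P. Choi and O. Tse. Convergence to equilibrium in Wasserstein distance for damped Euler equations with interaction forces. *Comm. Math. Phys.* 365 (2019), 329–361.

[6] P. Constantin, W. E and E. S. Titi. Onsager's conjecture on the energy conservation for solutions of Euler's equation. *Comm. Math. Phys.* 165 (1994), 207–209.

[7] D. Cordero-Erausquin, W. Gangbo and C. Houdré. Inequalities for generalized entropy and optimal transportation. *Contemp. Math.* 353 (2004), 73–94.

[8] D. Cordero-Erausquin, B. Nazaret and C. Villani. A mass-transportation approach to sharp Sobolev and Gagliardo–Nirenberg inequalities. *Adv. Math.* 182 (2004), 307–332.

[9] M. Del Pino and J. Dolbeault. Asymptotic behavior of nonlinear diffusions. *Math. Res. Lett.* 10 (2003), 551–557.

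[10] H. Egger and J. Giesselmann. Stability and asymptotic analysis for instationary gas transport via relative energy estimates. arXiv:2012.14135.

[11] A. J. Hogg and D. Pritchard. The effects of hydraulic resistance on dam-break and other shallow inertial flows. *J. Fluid Mech.* 501 (2004), 179–212.

[12] A. J. Hogg and A. W. Woods. The transition from inertia- to bottom-drag-dominated motion of turbulent gravity currents. *J. Fluid Mech.* 449 (2001), 201–224.

[13] F. Huang, P. Marcati and R. Pan. Convergence to the Barenblatt solution for the compressible Euler equations with damping and vacuum. *Arch. Ration. Mech. Anal.* 176 (2005), 1–24.

[14] F. Huang, R. Pan and Z. Wang. $L^1$ convergence to the Barenblatt solution for compressible Euler equations with damping. *Arch. Ration. Mech. Anal.* 200 (2011), 665–689.

[15] C. Lattanzio and A. E. Tzavaras. Relative entropy in diffusive relaxation. *SIAM J. Math. Anal.* 45 (2013), 1563–1584.

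[16] P.-L. Lions. *Mathematical topics in fluid mechanics, Vol. 2: Compressible models.* Oxford University Press, 1998.

[17] T.-P. Liu. Compressible flow with damping and vacuum. *Japan J. Indust. Appl. Math.* 13 (1996), 25–32.

[18] J.-R. Luo and T.-J. Xiao. Sharper $L^1$-convergence rates of weak entropy solutions to damped compressible Euler equations. arXiv:2408.13691.

[19] R. J. McCann. A convexity principle for interacting gases. *Adv. Math.* 128 (1997), 153–179.

[20] P. Mironescu. Superposition with subunitary powers in Sobolev spaces. *C. R. Math. Acad. Sci. Paris* 353 (2015), 483–487.

[21] K.-O. Widman. Hölder continuity of solutions of elliptic systems. *Manuscripta Math.* 5 (1971), 299–308.

[22] H. Zeng. Global resolution of the physical vacuum singularity for three-dimensional isentropic inviscid flows with damping in spherically symmetric motions. *Arch. Ration. Mech. Anal.* 226 (2017), 33–82.
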